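\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\zt{\zeta}
\title{A Short Proof of Hoffman's Formula for\\
Multiple Zeta Values of Even Arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hoffman evaluated the sum $E(2n,k)$ of the multiple zeta values of weight
$2n$ and depth $k$ with all arguments even as a combination of $\zt(2n)$
and the products $\zt(2j)\zt(2n-2j)$, $0<2j<k$. We give a short proof
that produces the coefficients directly, without symmetric functions,
recurrences or induction. Marking the depth by $4u(1-u)$ in Euler's
product for the sine gives a polynomial identity in $u$, and the formula
follows by extracting one coefficient. The only binomial identity needed
for the extraction is $\binom{2d}{d}=2\binom{2d-1}{d}$. The same step
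proves the Bernoulli-number identities of Hoffman and of Gessel and
Viennot.
\end{abstract}

\section{Introduction and Statement of Results}
The multiple zeta value of depth $k$ and weight $i_1+\dots+i_k$ with
positive integer arguments $i_1,\dots,i_k$, $i_1\ge2$, is the number
\[
\zt(i_1,\dots,i_k)=\sum_{m_1>\dots>m_k\ge1}m_1^{-i_1}\cdots m_k^{-i_k}.
\]
This note concerns the sums
\[
E(2n,k)=\sum_{\substack{a_1+\dots+a_k=n\\ a_1,\dots,a_k\ge1}}
\zt(2a_1,\dots,2a_k),\qquad n,k\ge1,
\]
which are empty when $k>n$. In depth one they are given by Euler's
evaluation
\begin{equation}
\label{euler}
\zt(2n)=\frac{(-1)^{n-1}(2\pi)^{2n}B_{2n}}{2\,(2n)!}
\end{equation}
in terms of Bernoulli numbers; this holds for $n=0$ too, with
$\zt(0)=-\frac12$. The formula $E(2n,2)=\frac34\zt(2n)$, $n\ge2$, is
found in Gangl, Kaneko and Zagier \cite{GKZ}, and depths three and four
were treated by Shen and Cai \cite{SC}. Hoffman \cite[Theorem 1]{H} then
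settled all depths.

\begin{thm}[Hoffman]
\label{main}
If $1\le k\le n$, then
\begin{multline*}
E(2n,k)=\frac1{2^{2(k-1)}}\binom{2k-1}{k}\zt(2n)\\
-\sum_{j=1}^{\lfloor\frac{k-1}2\rfloor}
\frac1{2^{2k-3}(2j+1)B_{2j}}\binom{2k-2j-1}{k}\zt(2j)\zt(2n-2j).
\end{multline*}
\end{thm}

Substituting for $\zt(2j)/B_{2j}$ from (\ref{euler}) turns this into the
equivalent statement
\begin{equation}
\label{alt}
4^kE(2n,k)=4\sum_{j=0}^{\lfloor\frac{k-1}2\rfloor}\binom{2k-2j-1}{k}
\frac{(-1)^j(2\pi)^{2j}}{(2j+1)!}\zt(2n-2j),
\end{equation}
also recorded in \cite{H}. We deduce (\ref{alt}) in \S3 from the
following polynomial identity, which is proved in \S2 from the product
formula for the sine.

\begin{thm}
\label{poly}
If $n\ge1$, then
\begin{multline*}
(1-2u)\sum_{k=1}^n4^kE(2n,k)u^k(1-u)^k\\
=\frac{(-1)^n(2\pi)^{2n}}{(2n)!}u^{2n}
+4\sum_{j=0}^n\frac{(-1)^j(2\pi)^{2j}}{(2j+1)!}\zt(2n-2j)u^{2j+1}.
\end{multline*}
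\end{thm}

Our starting point, Lemma \ref{gen} below, is Hoffman's generating
function \cite[Theorem 2]{H}. He obtained it through symmetric functions;
we reprove it by multiplying out the product directly, as Chen, Chung and
Eie \cite[\S2]{CCE} do. The simplification lies in the passage from there
to Theorem \ref{main}. In \cite{H} the part of depth $k$ is expressed
through the $k$th derivative of $\sin(\pi\sqrt t)/(\pi\sqrt t)$. That
derivative is described by two families of polynomials, whose closed
forms must be supplied in advance and then checked against a coupled
pair of differential recurrences. Zhao's analogues for multiple
$t$-values and alternating sums \cite{Z1,Z2} rest on the same method.
Here all of this is replaced by the subtraction formula for the sine and
the equation $\binom{2d}{d}=2\binom{2d-1}{d}$. Other approaches to the
formula are due to Ding and Liu \cite{DL}, who compute $E(2n,k)$ by an
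algorithm based on a technique of Granville, and to Li and Qin
\cite{LQ}, who derive it from the regularized double shuffle relations.

The inversion we use (Lemma \ref{inv}) is classical. It is Lagrange
inversion for $u(1-u)$, although its proof needs only the binomial
series. Its closest earlier use that we know is for sums of powers:
Knuth \cite{K} obtains Gessel and Viennot's formula \cite{GV} for
Faulhaber's coefficients by re-expanding a Bernoulli polynomial in a
quadratic variable. Our contribution is to apply this change of variable
to the depth parameter of $E(2n,k)$.

Since the inversion works for every $k$, it also gives a common proof of
two identities for the sum
\[
S(n,k)=\sum_{\substack{0\le j\le n\\ 2j+1\le k}}
\binom{2k-2j-1}{k}\binom{2n+1}{2j+1}B_{2n-2j}.
\]
The first is \cite[Theorem 4]{H}. The second is the Gessel--Viennot
identity, which is quoted in \cite{H} from \cite[Theorem 4.2]{CS}.

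\begin{thm}
\label{bern}
If $1\le k\le n$, then
\[
S(n,k)=(-1)^k4^{k-n}\sum_{i=0}^{n-k}
\binom{n-i}{k}\binom{2n+1}{2i}(2^{2i-1}-1)B_{2i}.
\]
If $k>n\ge1$, then
\[
S(n,k)=\frac{2n+1}2\binom{2k-2n}{k}.
\]
\end{thm}

\section{The Sine Product}
Let $0<x<1$. We use Euler's product and its logarithmic derivative:
\begin{equation}
\label{sine}
\sin\pi z=\pi z\prod_{m\ge1}\left(1-\frac{z^2}{m^2}\right),
\qquad
\cot\pi x=-\frac2{\pi x}\sum_{i\ge0}\zt(2i)x^{2i}.
\end{equation}

\begin{lem}
\label{gen}
For every real $w$,
\[
w\Bigl(1+\sum_{n\ge k\ge1}E(2n,k)(1-w^2)^kx^{2n}\Bigr)
=\frac{\sin\pi wx}{\sin\pi x}.
\]
\end{lem}
\begin{proof}
By the definition of $E(2n,k)$, the series in parentheses is the
expansion of
\[
\prod_{m\ge1}\Bigl(1+(1-w^2)\sum_{a\ge1}\frac{x^{2a}}{m^{2a}}\Bigr)
=\prod_{m\ge1}\frac{1-w^2x^2/m^2}{1-x^2/m^2}.
\]
The expansion converges absolutely because $\sum_m x^2/(m^2-x^2)$ is
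finite. Now use (\ref{sine}) with $z=wx$ and $z=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Take $w=1-2u$ in Lemma \ref{gen}, so that $1-w^2=4u(1-u)$. The left-hand
side of the theorem is then the coefficient of $x^{2n}$ in
\begin{align*}
\frac{\sin(\pi x-2\pi ux)}{\sin\pi x}
&=\cos2\pi ux-\cot\pi x\,\sin2\pi ux\\
&=\cos2\pi ux+4\,\frac{\sin2\pi ux}{2\pi x}\sum_{i\ge0}\zt(2i)x^{2i}.
\end{align*}
By the Taylor series of the sine and cosine, that coefficient is the
right-hand side of the theorem.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{bern}}
Write $[u^d]f$ for the coefficient of $u^d$ in a power series $f$. Recall
the binomial series $(1-u)^{-k-1}=\sum_{i\ge0}\binom{k+i}{k}u^i$.

\begin{lem}
\label{inv}
If $(1-2u)\sum_{l\ge0}c_lu^l(1-u)^l=\sum_{r\ge0}b_ru^r$, both sums being
finite, then for every $k\ge0$
\[
c_k=\sum_{r=0}^k\binom{2k-r}{k}b_r.
\]
\end{lem}
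\begin{proof}
Divide the hypothesis by $(1-u)^{k+1}$ and take the coefficient of $u^k$.
On the right this gives the stated sum. On the left, $c_l$ is multiplied
by
\[
[u^d]\frac{1-2u}{(1-u)^{d+1}},\qquad d=k-l,
\]
which is $0$ for $d<0$, is $1$ for $d=0$, and is
$\binom{2d}{d}-2\binom{2d-1}{d}=0$ for $d>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{inv} to Theorem \ref{poly}, where $c_k=4^kE(2n,k)$.
Since $k<2n$, only the odd exponents $r=2j+1\le k$ contribute, and the
result is equation (\ref{alt}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bern}]
Put $\gamma_n=2(-1)^{n-1}(2\pi)^{2n}/(2n+1)!$. By (\ref{euler}), the
right-hand side of Theorem \ref{poly} is $\gamma_n$ times
\begin{equation}
\label{bpoly}
\sum_{j=0}^n\binom{2n+1}{2j+1}B_{2n-2j}u^{2j+1}-\frac{2n+1}2u^{2n}.
\end{equation}
Lemma \ref{inv} therefore gives
\begin{equation}
\label{both}
S(n,k)=\frac{4^kE(2n,k)}{\gamma_n}+
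\begin{cases}
0,&k<2n,\\
\frac{2n+1}2\binom{2k-2n}{k},&k\ge2n.
\end{cases}
\end{equation}
This proves the second identity, since $E(2n,k)=0$ for $k>n$ and
$\binom{2k-2n}{k}=0$ for $n<k<2n$.

For the first, divide Lemma \ref{gen} by $w\ne0$ and set $s=1-w^2$. The
right-hand side becomes the product of
\[
\frac{\pi x}{\sin\pi x}
=\sum_{i\ge0}\frac{(-1)^{i-1}(4^i-2)B_{2i}}{(2i)!}(\pi x)^{2i}
\quad\text{and}\quad
\sum_{p\ge0}\frac{(s-1)^p(\pi x)^{2p}}{(2p+1)!}.
\]
Comparing coefficients of $x^{2n}s^k$, as in \cite[\S2]{CCE}, yields
Hoffman's other formula \cite[Theorem 3]{H}:
\[
E(2n,k)=\frac{(-1)^{n-k-1}\pi^{2n}}{(2n+1)!}\sum_{i=0}^{n-k}
\binom{n-i}{k}\binom{2n+1}{2i}(4^i-2)B_{2i}.
\]
Substituting this in (\ref{both}) gives the first identity.
\end{proof}

\par\noindent
{\bf Remark.} The expression (\ref{bpoly}) is the Bernoulli polynomial
$B_{2n+1}(u)$, whose value at $u=N+1$, for a positive integer $N$, is
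$(2n+1)(1^{2n}+\dots+N^{2n})$. Theorem \ref{poly} thus says that
\[
\sum_{m=1}^Nm^{2n}=\frac{(2n)!\,(2N+1)}{2(2\pi)^{2n}}
\sum_{k=1}^n(-1)^{n-k}E(2n,k)\bigl(4N(N+1)\bigr)^k;
\]
for $n=1$ this is the familiar $N(N+1)(2N+1)/6$. Up to normalization,
then, the numbers $E(2n,k)$ are Faulhaber's coefficients for sums of even
powers. This accounts for the appearance of the same sum $S(n,k)$ in the
identities of Hoffman and of Gessel and Viennot.

\end{document}
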